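\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=2.5cm]{geometry}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Self-adjoint realisations of the critical Dirac-Coulomb Hamiltonian by a constant congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Gallone and Michelangeli's classification of the self-adjoint extensions of the Dirac-Coulomb operator with coupling $\frac{\sqrt3}{2}<|\nu|<1$. It covers the boundary condition with its constants, the distinguished extension, the rank-one formula for the inverses, and the spectral gap. Multiplying the radial operator on both sides by one constant $2\times2$ matrix removes the electrostatic potential and preserves the mass term. After that the proof rests on the Cauchy-Schwarz inequality, integration by parts, and one explicit integral. It needs no Green function, no hypergeometric asymptotics, no Hardy inequality, and no abstract extension theory.

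\textbf{Mathematics Subject Classification (2020).} 47B25; 34L40; 81Q10.

\textbf{Keywords.} Dirac-Coulomb operator, self-adjoint extensions, congruence, supersymmetry
\end{abstract}

\section{Introduction}

In natural units, a relativistic spin-$\frac12$ particle in the field of a point nucleus has the Hamiltonian
\begin{equation}
 H\;=\;-\ii\,\bm{\alpha}\cdot\bm{\nabla}+\alpha_0+\frac{\nu}{|x|}\,,\qquad
 \cD(H)\;=\;C_0^\infty(\R^3\setminus\{0\},\C^4)\,,
\end{equation}
on $\cH=L^2(\R^3,\C^4)$. Here $\alpha_0$ and $\bm\alpha=(\alpha_1,\alpha_2,\alpha_3)$ are the Dirac matrices, and $|\nu|\approx Z/137$ for atomic number $Z$. The operator $H$ is symmetric, and for heavy nuclei it has more than one self-adjoint extension. The classical picture is the following \cite{Weidmann,Schmincke,Wust,Nenciu,KlausWust,Thaller}.

\begin{thm}[Known facts]\label{thm:known}
$H$ is essentially self-adjoint if and only if $|\nu|\leqslant\frac{\sqrt3}{2}$. In the critical regime $\frac{\sqrt3}{2}<|\nu|<1$ it has exactly one self-adjoint extension $H_D$, called distinguished, such that $|x|^{-1/2}\psi\in\cH$ for all $\psi\in\cD(H_D)$.
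\end{thm}

We work in the critical regime throughout, and use Theorem \ref{thm:known} only to give a meaning to the symbol $H_D$.

Separation of variables \cite[Section 4.6]{Thaller} splits $\cH$ into sectors labelled by $(j,m_j,\kappa)$, with $\kappa=\pm(j+\frac12)$. Each sector is a copy of $L^2(\R^+,\C^2)$, in which $H$ acts as
\begin{equation}\label{eq:tau}
 \tau\;:=\;\begin{pmatrix}1+\frac\nu r&-\frac{\ud}{\ud r}+\frac\kappa r\\[2pt]
 \frac{\ud}{\ud r}+\frac\kappa r&-1+\frac\nu r\end{pmatrix}
 \;=\;J\frac{\ud}{\ud r}+\sigma_3+\frac{\nu+\kappa\sigma_1}{r}\,,
\end{equation}
where
\[
 J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
 \sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
 \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
The extension problem arises in the four sectors with $j=\frac12$. We therefore fix $\kappa\in\{-1,1\}$ and set
\begin{equation}
 S\;:=\;\tau\upharpoonright C_0^\infty(\R^+,\C^2)\,,\qquad B\;:=\;\sqrt{1-\nu^2}\;\in\;(0,\tfrac12)\,.
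\end{equation}

The extensions of $S$ can be listed by Weyl's limit-circle theory \cite{Weidmann} (see also \cite{MM}) or by von Neumann's theory \cite{VGT,Hogreve}. Gallone and Michelangeli \cite{GM} used the Kre{\u\i}n-Vi\v{s}ik-Birman and Grubb scheme to obtain a parametrisation that displays the boundary condition, the inverse, and a spectral gap together. Their main result reads as follows.

\begin{thm}[Gallone-Michelangeli classification -- informal version]\label{thm:informal}~
\begin{itemize}
 \item[(i)] The self-adjoint extensions of $S$ form a family $(S_\beta)_{\beta\in\R\cup\{\infty\}}$.
 \item[(ii)] Each $g\in\cD(S^*)$ is $H^1$ away from the origin, and $g(r)=g_0r^{-B}+g_1r^B+o(r^{1/2})$ as $r\downarrow0$. For real $\beta$, the condition $g_1^+=(c\beta+d)g_0^+$ selects $\cD(S_\beta)$, with explicit constants $c$ and $d$.
 \item[(iii)] The condition $g_0=0$ selects $S_\infty$, which is the part $S_D$ of $H_D$ in the sector.
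 \item[(iv)] If $\beta\in\R\setminus\{0\}$, then $S_\beta$ has a bounded inverse, which differs from $S_D^{-1}$ by an explicit operator of rank one.
 \item[(v)] For such $\beta$, no point $\lambda\in\sigma(S_\beta)$ satisfies $|\lambda|<|\beta|/(|\beta|\,\|S_D^{-1}\|+1)$.
\end{itemize}
\end{thm}

The purpose of this note is to prove this theorem, in the precise form of \cite[Theorems 2.5--2.7]{GM}, by elementary means and for both signs of $\kappa$ at once.

The tool is a constant matrix that diagonalises the $1/r$ term of the radial system. Such matrices are classical in the algebraic solution of the hydrogen atom, notably in the work of Biedenharn \cite{Biedenharn} and Sukumar \cite{Sukumar}. Cassano and Pizzichillo \cite{CP1,CP2}, whose work is the closest to this one, used them to find the behaviour of $\cD(S^*)$ at the origin and the admissible boundary conditions. For that local question the mass term is an irrelevant bounded perturbation. The point made here is that the matrix, applied as a \emph{congruence}, preserves the mass term exactly. It then also settles the global questions: the invertibility of $S_D$, the kernel of $S^*$, and the values of $c$ and $d$.

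Section \ref{sec:main} contains the congruence and the precise statements, and derives the classification from three propositions. These are proved in Sections \ref{sec:adjoint}, \ref{sec:SD}, and \ref{sec:kernel}. Section \ref{sec:resolvent} treats inverses and spectra, and Section \ref{sec:remarks} compares the argument with earlier ones.

\medskip
\textbf{Notation.} We write $\R^+=(0,\infty)$, and $g^\pm$ for the upper and lower component of a spinor $g$. The norm $\|\cdot\|$ and the scalar product $\langle\cdot,\cdot\rangle$, antilinear in its first entry, are those of $L^2$. The symbol $\dotplus$ denotes a direct sum of vector spaces, and $\lesssim$ hides a constant depending on $\nu$ only. By the definition of the adjoint, $S^*$ acts as $\tau$ on those $g\in L^2$ for which the distribution $\tau g$ is in $L^2$.

\section{Congruence scheme and main results}\label{sec:main}

Define
\begin{equation}
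 \theta\;:=\;\frac{\nu}{\kappa+B}\,,\qquad
 M\;:=\;1-\theta\sigma_1\;=\;\begin{pmatrix}1&-\theta\\-\theta&1\end{pmatrix},\qquad
 \delta\;:=\;\det M\,.
\end{equation}
Since $\nu^2=\kappa^2-B^2$, we have $\theta^2=\frac{\kappa-B}{\kappa+B}$. Hence
\begin{equation}\label{eq:M2}
 \delta\;=\;\frac{2B}{\kappa+B}\;\neq\;0\,,\qquad M^2\;=\;\frac{\delta}{B}\,(\kappa-\nu\sigma_1)\,.
\end{equation}

\begin{lem}[Congruence]\label{lem:congruence}
Let $D_s:=\frac{\ud}{\ud r}-\frac sr=r^s\frac{\ud}{\ud r}r^{-s}$. Then
\begin{equation}\label{eq:congruence}
 M\tau M\;=\;\delta\,(Q+\sigma_3)\,,\qquad
 Q\;:=\;J\frac{\ud}{\ud r}+\frac Br\,\sigma_1\;=\;\begin{pmatrix}0&-D_B\\D_{-B}&0\end{pmatrix}.
\end{equation}
\end{lem}

\begin{proof}
Both $J$ and $\sigma_3$ anticommute with $\sigma_1$, so $MJM=\delta J$ and $M\sigma_3M=\delta\sigma_3$. The matrix $\nu+\kappa\sigma_1$ commutes with $M$, and $M^2(\nu+\kappa\sigma_1)=\delta B\sigma_1$ by \eqref{eq:M2}.
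\end{proof}

Thus $\tau$ is congruent to a multiple of the \emph{free} radial Dirac operator, with $B$ in place of $\kappa$. We draw three consequences. The first describes $S^*$ by two boundary values; in substance it is contained in \cite{CP1,CP2}.

\begin{prop}\label{prop:adjoint}~
\begin{itemize}
 \item[(i)] Every $g\in\cD(S^*)$ lies in $H^1((\varepsilon,\infty),\C^2)$ for all $\varepsilon>0$, and has boundary values $(a_g,b_g)\in\C^2$ defined by
 \begin{equation}\label{eq:bv}
  g(r)\;=\;M\begin{pmatrix}a_g\,r^{-B}\\ b_g\,r^{B}\end{pmatrix}+o(r^{1/2})\qquad\text{as }r\downarrow0\,.
 \end{equation}
 Every pair in $\C^2$ occurs. Moreover,
 \begin{equation}\label{eq:pointwise}
  |g(r)|\;\lesssim\;(r^{-B}+r^{1/2})\,(\|g\|+\|S^*g\|)\qquad\text{for all }r>0\,.
 \end{equation}
 \item[(ii)] For $g,h\in\cD(S^*)$,
 \begin{equation}\label{eq:green}
  \langle S^*g,h\rangle-\langle g,S^*h\rangle\;=\;\delta\,\big(\overline{b_g}\,a_h-\overline{a_g}\,b_h\big)\,.
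 \end{equation}
 \item[(iii)] $\cD(\overline S)=\{g\in\cD(S^*):a_g=b_g=0\}$. The self-adjoint extensions of $S$ are exactly the restrictions of $S^*$ by a condition $(a_g,b_g)\in L$, where $L\subset\C^2$ is a complex line spanned by a real vector.
\end{itemize}
\end{prop}

In particular, the condition $a_g=0$ defines a self-adjoint extension, which we call $S_D$.

\begin{prop}\label{prop:SD}~
\begin{itemize}
 \item[(i)] $S_D$ has no spectrum in $(-B,B)$. Thus $S_D^{-1}$ is everywhere defined and $\|S_D^{-1}\|\leqslant 1/B$.
 \item[(ii)] For $g\in\cD(S^*)$, the three conditions $a_g=0$, $r^{-1/2}g\in L^2$, and $g\in H^{1/2}(\R^+,\C^2)$ are equivalent. Hence each of the last two characterises $S_D$ among the self-adjoint extensions of $S$.
 \item[(iii)] The sector reduces $H_D$, and the part of $H_D$ in it is $S_D$.
\end{itemize}
\end{prop}

The third consequence concerns zero energy. For $s=\pm B$ put
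\begin{equation}\label{eq:Phi}
 \phi_s(r)\;:=\;\Big(\frac r2\Big)^{\!s}\int_0^\infty x^{-s-\frac12}\,e^{-x-\frac{r^2}{4x}}\,\ud x\,,\qquad
 \Phi\;:=\;M\begin{pmatrix}\phi_{-B}\\-\phi_B\end{pmatrix}.
\end{equation}
This is a classical integral for the Macdonald function, $\phi_s(r)=\sqrt{2r}\,K_{1/2-s}(r)$, but no property of that function will be quoted.

\begin{prop}\label{prop:kernel}
$\ker S^*=\C\Phi$, and
\begin{equation}\label{eq:bvPhi}
 a_\Phi\;=\;2^B\,\Gamma(\tfrac12+B)\,,\qquad b_\Phi\;=\;-2^{-B}\,\Gamma(\tfrac12-B)\,.
\end{equation}
For every $h\in L^2(\R^+,\C^2)$, the boundary values of $g=S_D^{-1}h$ are
\begin{equation}\label{eq:bvinverse}
 a_g\;=\;0\,,\qquad b_g\;=\;\frac{\langle\Phi,h\rangle}{\delta\,a_\Phi}\,.
\end{equation}
\end{prop}

The next three theorems, together with Propositions \ref{prop:adjoint}(i) and \ref{prop:SD}(iii), make Theorem \ref{thm:informal} precise.

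\begin{thm}[Classification -- structural version]\label{thm:structure}
The self-adjoint extensions of $S$ are the pairwise distinct restrictions $S_\beta$ of $S^*$, $\beta\in\R\cup\{\infty\}$, with domains
\begin{equation}\label{eq:Sbeta}
 \cD(S_\beta)=\cD(\overline S)\dotplus\C\,(\beta S_D^{-1}\Phi+\Phi)\quad(\beta\in\R)\,,\qquad
 \cD(S_\infty)=\cD(\overline S)\dotplus\C\,S_D^{-1}\Phi\,.
\end{equation}
Moreover, $S_\infty=S_D$.
\end{thm}

\begin{thm}[Classification -- boundary condition version]\label{thm:bc}~
\begin{itemize}
 \item[(i)] For every $g\in\cD(S^*)$ there are unique $g_0,g_1\in\C^2$ with $g(r)=g_0r^{-B}+g_1r^B+o(r^{1/2})$ as $r\downarrow0$.
 \item[(ii)] Such a $g$ is in $\cD(S_\infty)$ if and only if $g_0=0$. For $\beta\in\R$, it is in $\cD(S_\beta)$ if and only if
 \begin{equation}\label{eq:bc}
  g_1^+\;=\;(c\,\beta+d)\,g_0^+\,,\qquad
  c\;:=\;-\frac{\nu}{2B}\,\frac{\|\Phi\|^2}{a_\Phi^2}\,,\qquad
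  d\;:=\;\frac{\nu}{\kappa+B}\,\frac{\Gamma(\frac12-B)}{4^B\,\Gamma(\frac12+B)}\,.
 \end{equation}
\end{itemize}
\end{thm}

\begin{thm}[Inverses and spectrum]\label{thm:resolvent}
Let $\beta\in\R\cup\{\infty\}$, with the convention $1/\infty=0$.
\begin{itemize}
 \item[(i)] $S_\beta$ maps its domain bijectively onto $L^2(\R^+,\C^2)$ if and only if $\beta\neq0$, and then
 \begin{equation}\label{eq:inverse}
  S_\beta^{-1}\;=\;S_D^{-1}+\frac{1}{\beta\,\|\Phi\|^2}\,|\Phi\rangle\langle\Phi|\,.
 \end{equation}
 \item[(ii)] If $\beta\neq0$, then $S_\beta$ has no spectrum in $(-E(\beta),E(\beta))$, where $E(\beta):=(\|S_D^{-1}\|+1/|\beta|)^{-1}$.
 \item[(iii)] $\sigma_{\mathrm{ess}}(S_\beta)=(-\infty,-1]\cup[1,\infty)$.
\end{itemize}
\end{thm}

We prove the first two now, and the third in Section \ref{sec:resolvent}.

\begin{proof}[Proof of Theorem \ref{thm:structure}]
By \eqref{eq:bvinverse}, the boundary values of $S_D^{-1}\Phi$ span the line $\{a=0\}$, and those of $\beta S_D^{-1}\Phi+\Phi$ form the real vector
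\begin{equation}\label{eq:vbeta}
 v_\beta\;:=\;\Big(a_\Phi\,,\;b_\Phi+\beta\,\frac{\|\Phi\|^2}{\delta\,a_\Phi}\Big)\,.
\end{equation}
As $\beta$ runs over $\R$, the line $\C v_\beta$ runs exactly once through all the other lines spanned by a real vector. Two elements of $\cD(S^*)$ have equal boundary values if and only if their difference lies in $\cD(\overline S)$. So the domains \eqref{eq:Sbeta} are exactly those listed in Proposition \ref{prop:adjoint}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bc}]
Part (i) is \eqref{eq:bv}, with $g_0=a_g\binom{1}{-\theta}$ and $g_1=b_g\binom{-\theta}{1}$. The coefficients are unique because $0<B<\frac12$. In particular $g_0=0$ means $a_g=0$. Since $g_0^+=a_g$ and $g_1^+=-\theta b_g$ with $\theta\neq0$, the condition $(a_g,b_g)\in\C v_\beta$ is equivalent to
\[
 g_1^+\;=\;-\theta\,\Big(\beta\,\frac{\|\Phi\|^2}{\delta\,a_\Phi^2}+\frac{b_\Phi}{a_\Phi}\Big)\,g_0^+\,.
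\]
This is \eqref{eq:bc}, by \eqref{eq:bvPhi} and $\theta/\delta=\nu/(2B)$.
\end{proof}

\begin{rem}[Comparison of the constants]
In \cite{GM}, where $\kappa=1$, the kernel of $S^*$ is spanned by a combination of Tricomi functions, necessarily a multiple of $\Phi$. Rescaling $\Phi$ changes neither \eqref{eq:Sbeta} nor \eqref{eq:inverse}, so $\beta$ is the same parameter as there. The duplication formula for $\Gamma$ and the identity $\theta=\frac{\kappa+\nu-B}{\kappa+\nu+B}$ show that $d$ is the constant $d_\nu$ of \cite{GM}.

The constant $c_\nu$ printed in the arXiv text of \cite{GM} equals $-c$. This comes from a sign slip in the Green function in Section 4 there: its jump across the diagonal is $J$, whereas an inverse of $\tau$ needs the jump $J^{-1}=-J$. The sign in \eqref{eq:bc} is the one compatible with \eqref{eq:Sbeta} and \eqref{eq:inverse}.
\end{rem}

\section{Adjoint $S^*$ and closure $\overline S$}\label{sec:adjoint}

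\begin{proof}[Proof of Proposition \ref{prop:adjoint}]
(i) Write $g=My$. By \eqref{eq:congruence}, $g\in\cD(S^*)$ if and only if $y^+$, $y^-$, $D_{-B}\,y^+$, and $D_B\,y^-$ are in $L^2$. Their norms are then $\lesssim\|g\|+\|S^*g\|$.

So let $s=\pm B$ and $u,D_su\in L^2(\R^+)$. Clearly $u\in H^1(\varepsilon,\infty)$ for all $\varepsilon>0$. As $s<\frac12$, the Cauchy-Schwarz inequality shows that $(r^{-s}u)'=r^{-s}D_su$ is integrable near $0$. Hence $\ell:=\lim_{r\downarrow0}r^{-s}u(r)$ exists, and
\begin{equation}\label{eq:CS}
 |u(r)-\ell\,r^s|\;=\;r^s\,\Big|\int_0^r\rho^{-s}(D_su)(\rho)\,\ud\rho\,\Big|\;\leqslant\;\frac{r^{1/2}}{\sqrt{1-2s}}\,\|D_su\|_{L^2(0,r)}\,.
\end{equation}
Taking $L^2(0,1)$-norms in \eqref{eq:CS} gives $|\ell|\lesssim\|u\|+\|D_su\|$. Applied to $y^+$ and $y^-$, these two estimates yield \eqref{eq:bv} and \eqref{eq:pointwise}. A given pair $(a,b)$ is attained by $y=(ar^{-B},br^B)$ multiplied by a smooth function equal to $1$ for $r\leqslant1$ and to $0$ for $r\geqslant2$.

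(ii) Write also $h=Mz$. Since $M$ is real and symmetric, the left side of \eqref{eq:green} equals
\[
 \delta\,\big(\langle Qy,z\rangle-\langle y,Qz\rangle\big)\;=\;\delta\int_0^\infty\big(\overline{y^+}z^--\overline{y^-}z^+\big)'\,\ud r\,.
\]
The function in brackets vanishes at infinity, because $y$ and $z$ are $H^1$ there. By \eqref{eq:bv} and $B<\frac12$, it tends to $\overline{a_g}\,b_h-\overline{b_g}\,a_h$ at the origin.

(iii) For a subspace $L\subset\C^2$, let $S_{[L]}$ be the restriction of $S^*$ by $(a_g,b_g)\in L$. Let $L'$ be the space orthogonal to $L$ for the non-degenerate form on the right of \eqref{eq:green}. Suppose that $S\subset T\subset S^*$, and let $L$ be the space of boundary values of $\cD(T)$. Then $T^*\subset S^*$, so \eqref{eq:green} says that
\[
 T^*\;=\;S_{[L']}\,.
\]
Recall that all boundary values occur. The choice $T=S^*$ therefore gives $\overline S=S^{**}=S_{[\{0\}]}$, and $T$ is self-adjoint if and only if $T=S_{[L]}$ with $L=L'$. As $\dim L+\dim L'=2$, the equality $L=L'$ means that $L$ is a line spanned by some $(a,b)$ with $\overline a\,b\in\R$, that is, by a real vector.
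\end{proof}

\section{Distinguished extension $S_D$}\label{sec:SD}

The operator $Q$ is off-diagonal, so it drops out when one tests against $\sigma_3y$. This is the usual reason for the mass gap of a supersymmetric Dirac operator \cite[Chapter 5]{Thaller}, and the congruence makes it available for $S_D$.

\begin{proof}[Proof of Proposition \ref{prop:SD}]
(i) Let $g=My\in\cD(S_D)$ and $\lambda\in(-B,B)$. By \eqref{eq:M2} and \eqref{eq:congruence},
\[
 w\;:=\;\delta^{-1}M(S_D-\lambda)g\;=\;Jy'+\Big(\frac Br+\frac{\lambda\nu}{B}\Big)\sigma_1y+\Big(\sigma_3-\frac{\lambda\kappa}{B}\Big)y\,.
\]
Since $\re\langle\sigma_3y,\sigma_1y\rangle_{\C^2}=0$, we have pointwise
\[
 \re\langle\sigma_3y,w\rangle_{\C^2}\;=\;-\re\big(\overline{y^+}y^-\big)'+|y|^2-\frac{\lambda\kappa}{B}\big(|y^+|^2-|y^-|^2\big)\,.
\]
The first term on the right integrates to $\re(\overline{a_g}\,b_g)=0$. Hence $\|w\|\geqslant(1-|\lambda|/B)\|y\|$, and so
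\[
 (1-|\lambda|/B)\,\|g\|\;\lesssim\;\|(S_D-\lambda)g\|\,.
\]
As $S_D$ is self-adjoint, $\lambda\notin\sigma(S_D)$.

(ii) We use the one-dimensional Sobolev embeddings $H^{1/2}\subset L^q$ for $2\leqslant q<\infty$ and, on a bounded interval, $W^{1,p}\subset H^{1/2}$ for $p>1$. If $a_g\neq0$, then $|g|$ is comparable to $r^{-B}$ near $0$. Thus $r^{-1/2}g\notin L^2$, and $g\notin L^{1/B}$, whence $g\notin H^{1/2}$. If $a_g=0$, then $g=O(r^B)$ near $0$, so $r^{-1/2}g\in L^2$. In that case \eqref{eq:tau} also gives $g'\in L^p(0,2)$ for $1<p<\frac1{1-B}$. Since $g\in H^1(1,\infty)$, it follows that $g\in H^{1/2}$.

(iii) Let $P:\cH\to L^2(\R^+,\C^2)$ take the component in the sector, so that $P^*S\subset HP^*$. Let $\psi\in\cD(H_D)$. For $f\in\cD(S)$ we have $\langle P\psi,Sf\rangle=\langle PH_D\psi,f\rangle$, so $P\psi\in\cD(S^*)$ and $S^*P\psi=PH_D\psi$. Also $\|r^{-1/2}P\psi\|\leqslant\||x|^{-1/2}\psi\|<\infty$. By (ii), $PH_D\subset S_DP$. Taking adjoints gives $P^*S_D\subset H_DP^*$, and the two inclusions are the claim.
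\end{proof}

\section{Homogeneous problem $\tau u=0$}\label{sec:kernel}

\begin{proof}[Proof of Proposition \ref{prop:kernel}]
Differentiate \eqref{eq:Phi} under the integral sign and substitute $x\mapsto r^2/(4x)$, which leaves the exponential unchanged. This gives
\begin{equation}\label{eq:ladder}
 D_s\phi_s\;=\;-\Big(\frac r2\Big)^{\!s+1}\int_0^\infty x^{-s-\frac32}\,e^{-x-\frac{r^2}{4x}}\,\ud x\;=\;-\phi_{-s}\,.
\end{equation}
Thus $Q+\sigma_3$ annihilates $(\phi_{-B},-\phi_B)$, and $\tau\Phi=0$. The inequality $x+\frac{r^2}{4x}\geqslant\frac x2+\frac r{\sqrt2}$ gives $0<\phi_s(r)\lesssim r^se^{-r/\sqrt2}$, so $\Phi\in\ker S^*$. By monotone convergence, $r^{-s}\phi_s(r)\to2^{-s}\Gamma(\frac12-s)$ as $r\downarrow0$, which is \eqref{eq:bvPhi}.

Since $S_D$ is injective, so is the map $g\mapsto a_g$ on $\ker S^*$. Hence $\ker S^*=\C\Phi$. Finally, \eqref{eq:green} applied to $\Phi$ and $g=S_D^{-1}h$ reads $-\langle\Phi,h\rangle=-\delta\,a_\Phi b_g$, which is \eqref{eq:bvinverse}.
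\end{proof}

\begin{rem}[Closed form of $c$]
As in \cite{GM}, the constant $c$ is expressed through $\|\Phi\|$. This norm can be evaluated, although the proofs do not need it. By \eqref{eq:ladder}, $(\phi_B\phi_{-B})'=-\phi_B^2-\phi_{-B}^2$, so
\[
 \|\phi_B\|^2+\|\phi_{-B}\|^2\;=\;-a_\Phi b_\Phi\;=\;\frac{\pi}{\cos\pi B}\,.
\]
Performing the Gaussian integral in $r$ first, we also find
\[
 \langle\phi_B,\phi_{-B}\rangle=\sqrt\pi\int_0^\infty\!\!\int_0^\infty\frac{x^{-B}t^{B}e^{-x-t}}{\sqrt{x+t}}\,\ud x\,\ud t
 =\sqrt\pi\,\Gamma(\tfrac32)\,\Gamma(1-B)\,\Gamma(1+B)=\frac{\pi^2B}{2\sin\pi B}\,.
\]
Now \eqref{eq:M2} and $c/d=\|\Phi\|^2/(\delta a_\Phi b_\Phi)$ give
\[
 \|\Phi\|^2\;=\;\frac{\pi\delta}{\cos\pi B}\Big(\frac\kappa B+\pi\nu\cot\pi B\Big)\,,\qquad
 c\;=\;-d\,\Big(\frac\kappa B+\pi\nu\cot\pi B\Big)\,.
\]
\end{rem}

\section{Inverses and spectral gap}\label{sec:resolvent}

\begin{proof}[Proof of Theorem \ref{thm:resolvent}]
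(i) The case $\beta=\infty$ is Proposition \ref{prop:SD}(i), so let $\beta\in\R$. Given $h\in L^2$, the solutions of $S^*g=h$ are $g=S_D^{-1}h+t\Phi$ with $t\in\C$. By \eqref{eq:bvinverse} and \eqref{eq:vbeta}, the boundary values of $g$ lie in $\C v_\beta$ if and only if
\[
 t\,\beta\,\|\Phi\|^2\;=\;\langle\Phi,h\rangle\,.
\]
This equation has a unique solution $t$ exactly when $\beta\neq0$, and that solution gives \eqref{eq:inverse}.

(ii) By \eqref{eq:inverse}, $\|S_\beta^{-1}\|\leqslant1/E(\beta)$.

(iii) We use Weyl's criterion: $\lambda\in\sigma_{\mathrm{ess}}(S_\beta)$ if and only if there are unit vectors $g_n\in\cD(S_\beta)$ with $g_n\rightharpoonup0$ and $(\tau-\lambda)g_n\to0$.

Let $|\lambda|\geqslant1$ and $k=\sqrt{\lambda^2-1}$. The matrix $\ii kJ+\sigma_3$ is traceless with square $\lambda^2$, so it has a unit eigenvector $v$ with eigenvalue $\lambda$. Take $\eta\in C_0^\infty(1,2)$ with $\|\eta\|=1$. The unit vectors $g_n(r)=n^{-1/2}\eta(r/n)e^{\ii kr}v$ tend weakly to $0$, and $\|(\tau-\lambda)g_n\|=O(1/n)$.

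Now let $|\lambda|<1$, and suppose that such a sequence exists. It is bounded and weakly null in the graph norm of $S^*$. By \eqref{eq:pointwise} it tends to $0$ pointwise and, by dominated convergence, in $L^2$ of every bounded interval. Choose $R>2/(1-|\lambda|)$ and a smooth $\chi$ equal to $0$ on $(0,R]$ and to $1$ on $[R+1,\infty)$. Then $f_n:=\chi g_n\in H^1$ satisfies $\|f_n\|\to1$ and
\[
 (\tau-\lambda)f_n\;=\;\chi(\tau-\lambda)g_n+\chi'Jg_n\;\to\;0\,.
\]
On the other hand $\|Jf_n'+\sigma_3f_n\|^2=\|f_n'\|^2+\|f_n\|^2$, the cross term being a total derivative. The last term of \eqref{eq:tau} has norm at most $2/R$ on the support of $f_n$. Hence $\|(\tau-\lambda)f_n\|\geqslant(1-|\lambda|-2/R)\|f_n\|$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The original proof \cite{GM} (see also \cite[Chapter 4]{GMbook}) solves $\tau u=0$ with Kummer and Tricomi functions and needs their asymptotics at both ends of $\R^+$. It builds $S_D^{-1}$ by variation of constants, and bounds the Green function in four regions by Hilbert-Schmidt and Schur estimates. It then determines $\cD(\overline S)$ through Wronskians and applies the abstract extension theorem. The uniqueness of $S_D$ and its essential spectrum are imported from the literature. Here the Green function is replaced by the integration by parts in Proposition \ref{prop:SD}(i) and by the identity \eqref{eq:bvinverse}. The growing solution never appears, the closure and the extensions both follow from \eqref{eq:green}, and the imported facts about the radial operator are proved along the way.

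The local part of the problem had already been simplified by Cassano and Pizzichillo \cite{CP1,CP2}, for a larger class of potentials, through Hardy-type estimates, trace lemmas, and boundary triples. Derezi\'nski and Ruba \cite{DR} likewise describe the realisations of the massless operator in terms of elementary functions. Section \ref{sec:adjoint} is a short version of this approach for $0<B<\frac12$, and we claim no new idea in it. The passage from \eqref{eq:green} to \eqref{eq:inverse} is the standard computation behind Kre{\u\i}n's formula.

To reach Theorem \ref{thm:informal} from those classifications one still has to know that $S_D$ is invertible, and to find the boundary values of $\ker S^*$. This is where the present proof is shorter. The gap $(-B,B)$ is known from the solution of the eigenvalue problem \cite{GM2}, which also shows that it is optimal when $\kappa\nu>0$, and from Hardy-Dirac inequalities \cite{EL,CPV}. The congruence reduces it to one pointwise identity, and it reduces the kernel to \eqref{eq:ladder}. As a formal identity, \eqref{eq:congruence} is a rewriting of the supersymmetric form of the radial equations \cite{Sukumar}; the contribution of this note is to base the whole classification on it. The method relies on the exact Coulomb form of the potential, whereas the Hardy-Dirac inequalities also apply to potentials that are not radial.

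\end{document}
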